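\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true,linkcolor=Sepia,citecolor=Sepia,urlcolor=Sepia]{hyperref}

\newcommand{\gD}{\mathcal{D}}
\newcommand{\dt}{\mathsf{D}}
\newcommand{\rdt}{\mathsf{R}}
\newcommand{\corr}{\mathsf{Corr}}
\newcommand{\ov}{\mathsf{ov}}
\newcommand{\depth}{\mathrm{depth}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\begin{center}
{\LARGE Many Samples in Query Complexity: An Extremal Proof}

\vspace{6mm}
{\large\itshape Claude. Autonomous unpublished manuscript}

\vspace{6mm}
\textbf{Abstract}
\end{center}

\noindent
Bassilakis, Drucker, G\"o\"os, Hu, Ma, and Tan proved that every partial boolean function $f$ has distributions $\gD_0$ and $\gD_1$, on its $0$-inputs and $1$-inputs, that take $\Omega(\rdt(f))$ queries to tell apart even when any number of independent samples is available. We give a short proof. The pair is chosen together with a query budget so as to maximize a single quantity, and its hardness then follows by one induction over the decision tree. The only outside result used is Yao's minimax principle. The proof gives the explicit lower bound $\rdt_\epsilon(f)/8$ for every error $0<\epsilon\leq 1/3$.

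\tableofcontents

\section{Introduction}

Yao's principle~\cite{Yao77} says that the worst-case cost of a randomized query algorithm is always witnessed by an input distribution. For every partial boolean function $f$ on $n$ variables and every $0<\epsilon<1/2$,
\begin{center}
\textbf{Yao's minimax:} $\quad\rdt_\epsilon(f)~=~\max_\mu\,\dt_\epsilon(f,\mu)$.
\end{center}
\begin{itemize}
\item $\rdt_\epsilon(f)$ is the least depth of a randomized decision tree that errs with probability at most $\epsilon$ on each input in the domain of $f$. A missing subscript means $\epsilon=1/3$.
\item $\mu$ ranges over all distributions on the domain of $f$, balanced or not.
\item $\dt_\epsilon(f,\mu)$ is the least depth of a deterministic decision tree that errs with probability at most $\epsilon$ on $x\sim\mu$.
\end{itemize}

\subsection{Correlated samples problem}

A \emph{pair} $\gD=(\gD_0,\gD_1)$ consists of a distribution $\gD_0$ on $f^{-1}(0)$ and a distribution $\gD_1$ on $f^{-1}(1)$. In the \emph{correlated samples problem} of Bassilakis et al.~\cite{BDG20}, a uniform bit $b$ is hidden, and the algorithm must guess it by querying $k$ independent samples from $\gD_b$. Let $\corr_\epsilon(f,\gD)$ be the least depth of a deterministic tree that does so with error at most $\epsilon$, minimized over all $k\geq1$, and let
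\[
\corr_\epsilon(f)~\coloneqq~\max_{\gD}\,\corr_\epsilon(f,\gD).
\]

\paragraph{Shaltiel examples.}
A distribution supplied by Yao's principle need not stay hard in this setting. As in the examples of Shaltiel~\cite{Sha03}, it may put $1\%$ of its mass on inputs whose value is exposed by two queries. This hardly helps an algorithm with one sample, but an algorithm with many samples can search for such an input at constant cost. The difficulty is to find a pair with no weakness of this kind.

\subsection{Main result}

The main theorem of~\cite{BDG20} is that $\corr(f)=\Theta(\rdt(f))$. We reprove it, with a constant that is explicit and independent of the error.

\begin{theorem}\label{thm:main}
For every (partial) boolean function $f$ and every $0<\epsilon\leq1/3$,
\[
\tfrac18\,\rdt_\epsilon(f)~\leq~\corr_\epsilon(f)~\leq~\rdt_\epsilon(f).
\]
\end{theorem}

Here is the idea. Let $V_d(\gD)$ be the least overlap (Bhattacharyya coefficient) between the two leaf distributions that a depth-$d$ tree can achieve on one sample. Fix $c=e^{\Theta(1/\rdt(f))}$, and choose \emph{both} the pair $\gD$ and the budget $d$ to maximize $c^d\,V_d(\gD)$. After some queries, what remains of a sample is a conditioned pair with a smaller budget. This was one of the candidates in the maximization, so it cannot score higher. It will follow that $q$ queries, up to the budget, leave overlap at least $c^{-q}$, however they are spread among the samples.

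\subsection{Application: One pair for every bias}

The selection and composition theorems of~\cite{BDG20} follow from Theorem~\ref{thm:main} by the reductions given there, which we do not repeat. Our argument also gives the following bound directly; see Section~\ref{sec:bias}. Its one-sample case is, up to the constant, a theorem of Ben-David and Blais~\cite{BB20a}.

\begin{corollary}\label{cor:bias}
Every nonconstant $f$ has a pair $\gD$ with $\corr_{1/2-\delta}(f,\gD)\geq\delta^2\,\rdt(f)/2$ for all $0<\delta\leq1/2$.
\end{corollary}

\subsection{Earlier work}

We know of two earlier proofs that $\corr(f)=\Theta(\rdt(f))$. Bassilakis et al.~\cite{BDG20} turn many-sample algorithms into a one-sample algorithm. They run a bootstrapping procedure on exponentially many samples, control it with a truncated log-likelihood sub-martingale and a second-moment estimate, and then embed the real input among the samples. Ben-David and Blais~\cite{BB20a} obtain a pair that is hard in Hellinger distance from a minimax theorem for cost/score ratios and an amplification theorem for forecasting algorithms. They pass to many samples through a separate composition theorem~\cite{BB20b}. The proof below needs no simulation, amplification, truncation or variance bound, and no minimax theorem other than Yao's.

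Several of its ingredients are borrowed. Applying a hypothesis about all pairs to conditioned pairs is the central idea of~\cite{BDG20}. The use of overlap, which is one minus the squared Hellinger distance, follows~\cite{BB20a,BB20b}. A potential that multiplies, over the instances, the best value attainable with the remaining budget appears in Drucker's direct product theorem~\cite{Dru12}; see also Nisan, Rudich, and Saks~\cite{NRS99}. Exponential weighting of query cost comes from the discounted score of Ben-David and Blais~\cite{BB25}, and Belov, Erkhov, and Osinenko~\cite[Lemma~3]{BEO26} combine that weighting with a product potential. These direct product arguments bound the probability of solving all of many independent instances. The step that we have not found elsewhere is the joint extremal choice of pair and budget. It makes each factor of the potential start at exactly $1$ and end at no more than the overlap of its sample, so the number of samples drops out.

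\subsection{Roadmap}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overlap} contains two standard estimates relating error to overlap. Section~\ref{sec:extremal} chooses the hard pair and proves Theorem~\ref{thm:main}, and Section~\ref{sec:bias} proves Corollary~\ref{cor:bias}.

\section{Preliminaries}\label{sec:prelim}

Let $f\colon\Sigma^n\to\{0,1,*\}$, where $\Sigma$ is a finite alphabet. We assume that $f$ takes both values $0$ and $1$, since otherwise no queries are needed. Thus $1\leq\rdt_\epsilon(f)\leq n$ for $\epsilon<1/2$. From now on trees are deterministic, and a vertex is identified with the (possibly empty) set of inputs that reach it. In a tree on $k$ samples, each vertex is a product $v=v_1\times\cdots\times v_k$ with $v_j\subseteq\Sigma^n$.

For a pair $\gD$ we write $\gD^k\coloneqq(\gD_0^k,\gD_1^k)$. If $\gD_0(S)$ and $\gD_1(S)$ are both positive, then $\gD|_S$ is obtained by conditioning both distributions on $S$. It is again a pair for $f$.

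\section{Query Algorithms as Overlap Reducers}\label{sec:overlap}

\begin{definition}
The \emph{overlap} of a set of inputs $S$, and that of a tree $T$, are
\[
\ov_\gD(S)\coloneqq\sqrt{\gD_0(S)\,\gD_1(S)}
\qquad\text{and}\qquad
\ov_\gD(T)\coloneqq\sum_{\text{leaves }\ell\text{ of }T}\ov_\gD(\ell).
\]
\end{definition}

The definition applies equally to $\gD^k$, and $\ov_{\gD^k}(v)=\prod_j\ov_\gD(v_j)$ for a product set $v$. Accurate trees have small overlap, and for a suitable pair all shallow one-sample trees have large overlap.

\begin{lemma}\label{lem:small}
If $T$ solves the correlated samples problem for $\gD$ with $k$ samples and error at most $\epsilon\leq1/2$, then $\ov_{\gD^k}(T)\leq2\sqrt{\epsilon(1-\epsilon)}$.
\end{lemma}

\begin{proof}
Let $r_\ell$ be the probability of reaching $\ell$ and answering correctly, and $w_\ell$ that of reaching $\ell$ and answering wrongly. These are $\frac12\gD_0^k(\ell)$ and $\frac12\gD_1^k(\ell)$ in some order. With $\eta\coloneqq\sum_\ell w_\ell\leq\epsilon$, Cauchy--Schwarz gives
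\[
\ov_{\gD^k}(T)~=~2\sum_\ell\sqrt{w_\ell r_\ell}~\leq~2\sqrt{\eta(1-\eta)}~\leq~2\sqrt{\epsilon(1-\epsilon)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:large}
For $0<\epsilon<1/2$, there is a pair $\gD'$ such that $\ov_{\gD'}(T)\geq2\epsilon$ for every one-sample tree $T$ of depth less than $\rdt_\epsilon(f)$.
\end{lemma}

\begin{proof}
Yao's principle gives a distribution $\mu$ on which all such trees err with probability more than $\epsilon$. This includes the two constant trees, so $\mu=p\gD'_0+(1-p)\gD'_1$ for a pair $\gD'$ and some $0<p<1$. Labelling each leaf of $T$ with its likelier value, we get
\[
\epsilon~<~\sum_\ell\min\{p\gD'_0(\ell),\,(1-p)\gD'_1(\ell)\}~\leq~\sqrt{p(1-p)}\;\ov_{\gD'}(T)~\leq~\tfrac12\,\ov_{\gD'}(T).\qedhere
\]
\end{proof}

\section{From One Sample to Many Samples}\label{sec:extremal}

The heart of the matter is a pair whose overlap decays slowly, at a rate that does not depend on the number of samples.

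\begin{theorem}\label{thm:slow}
Let $0<\epsilon<1/2$, $R\coloneqq\rdt_\epsilon(f)$, and $c>1$. There are a pair $\gD$ and an integer $L\geq0$ with the following guarantees:
\begin{enumerate}
\item (Large budget) $c^L\geq2\epsilon\,c^{R-1}$.
\item (Slow decay) For every $k\geq 1$, every $k$-sample tree $T$ of depth $q\leq L$ has $\ov_{\gD^k}(T)\geq c^{-q}$.
\end{enumerate}
\end{theorem}

Before proving this, we deduce the main result from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bound, run a randomized algorithm for $f$ on the first sample and fix its coins.

For the lower bound, let $\beta\coloneqq2\sqrt{\epsilon(1-\epsilon)}<1$. For $\epsilon\leq1/3$ we have $\beta^7\leq2\epsilon$.\footnote{The ratio $\beta^{14}/(2\epsilon)^2=2^{12}\epsilon^5(1-\epsilon)^7$ increases on $[0,5/12]$, and at $\epsilon=1/3$ it is $2^{19}/3^{12}=524288/531441<1$.} Apply Theorem~\ref{thm:slow} with $c$ defined by $c^{-R/8}=\beta$. The first guarantee gives $c^L\geq\beta^7c^{R-1}=c^{R/8-1}$, that is, $L+1\geq R/8$. So any tree $T$ of depth $q<R/8$, on any number $k$ of samples, has $q\leq L$. The second guarantee then gives
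\[
\ov_{\gD^k}(T)~\geq~c^{-q}~>~c^{-R/8}~=~\beta .
\]
By Lemma~\ref{lem:small}, $T$ errs with probability more than $\epsilon$. Hence $\corr_\epsilon(f,\gD)\geq R/8$.
\end{proof}

\subsection{Extremal pair}

For a pair $\gD$, a set $S\subseteq\Sigma^n$ and an integer $d\geq0$, define
\[
V_d(\gD,S)~\coloneqq\min_{\depth(T)\leq d}~\sum_{\text{leaves }\ell\text{ of }T}\ov_\gD(S\cap\ell),
\qquad\qquad
V_d(\gD)~\coloneqq~V_d(\gD,\Sigma^n),
\]
where $T$ ranges over one-sample trees. The depth-$0$ tree shows that $V_d(\gD,S)\leq\ov_\gD(S)\leq1$. Now make the extremal choice:
\begin{center}\itshape
Among all pairs $\gD$ and all $L\in\{0,\ldots,n\}$, fix $(\gD,L)$ maximizing $c^L\,V_L(\gD)$.
\end{center}
The maximum is attained, since the pairs form a compact set and each $V_L$ is a minimum of finitely many continuous functions. Call it $M$. The pair from Lemma~\ref{lem:large} with budget $R-1$ is a candidate, so
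\begin{equation}\label{eq:budget}
c^L~\geq~M~\geq~2\epsilon\,c^{R-1}~>~0.
\end{equation}
For $0\leq d\leq L$, define the normalized value
\[
U_d(S)~\coloneqq~c^d\,V_d(\gD,S)/M .
\]

\begin{lemma}\label{lem:U}
For all $S\subseteq\Sigma^n$ and $i\in[n]$:
\begin{enumerate}
\item[(a)] $U_L(\Sigma^n)=1$.
\item[(b)] $U_d(S)\leq c\sum_{\sigma\in\Sigma}U_{d-1}(\{x\in S:x_i=\sigma\})$ for $1\leq d\leq L$.
\item[(c)] $U_d(S)\leq\ov_\gD(S)$ for $0\leq d\leq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) is the definition of $M$. Item (b) holds because one way to spend $d$ queries is to query $x_i$ and then spend the other $d-1$ optimally.

In (c), both sides vanish if $\ov_\gD(S)=0$. Otherwise $\gD|_S$ is a pair, and $\ov_\gD(S\cap\ell)=\ov_\gD(S)\,\ov_{\gD|_S}(\ell)$ for every set $\ell$. Since $(\gD|_S,d)$ is a candidate in the maximization,
\[
c^d\,V_d(\gD,S)~=~\ov_\gD(S)\cdot c^d\,V_d(\gD|_S)~\leq~\ov_\gD(S)\cdot M.\qedhere
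\]
\end{proof}

\subsection{Product potential}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
The first guarantee is~\eqref{eq:budget}. For the second, let $T$ be a $k$-sample tree of depth $q\leq L$. For a vertex $v$, let $t_j(v)$ count the queries to sample $j$ on the path from the root to $v$, and put
\[
\Phi(v)~\coloneqq~\prod_{j=1}^kU_{L-t_j(v)}(v_j).
\]
By (a), $\Phi(\mathrm{root})=1$. If an internal vertex $v$ queries sample $j$, then $t_j(v)<q\leq L$, and only the $j$-th factor changes on passing to a child. So (b) gives $\Phi(v)\leq c\sum_{v'}\Phi(v')$, where $v'$ ranges over the children of $v$. At a leaf $\ell$, (c) gives $\Phi(\ell)\leq\prod_j\ov_\gD(\ell_j)=\ov_{\gD^k}(\ell)$. By induction down the tree,
\[
1~=~\Phi(\mathrm{root})~\leq~\sum_\ell c^{\depth(\ell)}\,\Phi(\ell)~\leq~c^q\,\ov_{\gD^k}(T).\qedhere
\]
\end{proof}

\section{Application: One Pair for Every Bias}\label{sec:bias}

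\begin{proof}[Proof of Corollary~\ref{cor:bias}]
Take $\gD$, $L$ and $c$ from the proof of Theorem~\ref{thm:main} with $\epsilon=1/3$. Then $R=\rdt(f)$, $L+1\geq R/8$, and $c=(9/8)^{4/R}\leq e^{1/(2R)}$. Suppose that a $k$-sample tree $T$ of depth $q$ has error at most $1/2-\delta$. If $q>L$, then $q\geq R/8\geq\delta^2R/2$. If $q\leq L$, then Theorem~\ref{thm:slow} and Lemma~\ref{lem:small} give
\[
e^{-q/(2R)}~\leq~\ov_{\gD^k}(T)~\leq~\sqrt{1-4\delta^2}~\leq~e^{-2\delta^2},
\]
so $q\geq4\delta^2R$.
\end{proof}

\end{document}
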